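\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\numberwithin{equation}{section}

\title{Local Renormalized Oscillation Theory for Singular Linear
Hamiltonian Systems, with a Sharp Error Term}
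\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For singular linear Hamiltonian systems, Howard and Sukhtayev showed that a
Maslov index, taken over the whole spatial domain, counts the eigenvalues
between two energies in a gap of the essential spectrum. We prove a local form
of this theorem. On every spatial subinterval, the Maslov index equals the local
trace of the spectral projection, up to an error that does not depend on the
length of the subinterval and is logarithmic in the distances from the two
energies to the spectrum. The energies may lie in different gaps, and we find
the best coefficient of the logarithm. For arbitrary energies, the error is at
most of the order of the square root of the $L^1$ norm of the coefficients on
the subinterval, and this order is attained.
\end{abstract}

\section{Introduction}\label{introduction}

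This paper concerns the system
\begin{equation}\label{system}
Jy' = (B_0(x)+\lambda B_1(x))y, \quad y(x;\lambda)\in\mathbb{C}^{2n}, \qquad
J=\begin{pmatrix}0_n&-I_n\\ I_n&0_n\end{pmatrix},
\end{equation}
for $x\in(a,b)$, where $-\infty\le a<b\le+\infty$. Either endpoint may be
regular or singular. We take two standing assumptions from Howard and
Sukhtayev \cite{HS1}.

\medskip
{\bf (A)} The matrices $B_0$ and $B_1$ are locally integrable on $(a,b)$ and
self-adjoint almost everywhere.

\medskip
{\bf (B)} Every non-trivial solution of (\ref{system}) satisfies
$\int_c^d(B_1y,y)\,dx>0$ whenever $a<c<d<b$.

\medskip
Assumption {\bf (B)} forces $B_1\ge0$ a.e. We write $\cH$ for the Hilbert space
$L^2_{B_1}((a,b),\mathbb{C}^{2n})$, in which
$\langle f,g\rangle=\int_a^b(B_1f,g)\,dx$ and functions of norm zero are
identified with $0$. Since $B_1$ may be singular, it is convenient to describe
operators by their graphs.

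\begin{definition}\label{realization-definition}
Let $\cL_M$ be the space of pairs $\mathbf{y}=\{y,f\}$ for which $y,f\in\cH$,
$y$ is locally absolutely continuous, and $Jy'-B_0y=B_1f$ a.e. A subspace
$\cL\subset\cL_M$ is a {\it separated realization} of (\ref{system}) if

(i) $\cL$ is self-adjoint as a linear relation in $\cH$; and

(ii) $\cL$ contains every element of $\cL_M$ that agrees near $a$ with some
element of $\cL$ and agrees near $b$ with some (possibly different) element of
$\cL$.
\end{definition}

The graphs of the operators $\cL$ and $\cL^\alpha$ in Lemma 1.1 of \cite{HS1},
constructed there under a further Assumption {\bf (C)} on deficiency indices,
are separated realizations. From now on $\cL$ is any separated realization. Its
spectral measure $P(\cdot)$ lives on $\mathbb{R}\cup\{\infty\}$, where
$P(\{\infty\})$ is the projection onto the multivalued part of $\cL$ and
vanishes if $\cL$ is an operator (see Chapter 1 of \cite{BHS}).

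\begin{definition}
For an open interval $\cI\subset(a,b)$ and real numbers $\lambda_1<\lambda_2$,
the {\it local spectral count} is
\begin{equation*}
\cN_{\cI}((\lambda_1,\lambda_2))
:=\tr\big(\chi_{\cI}P((\lambda_1,\lambda_2))\chi_{\cI}\big)\in[0,\infty],
\end{equation*}
where $\chi_{\cI}$ is multiplication by the indicator function of $\cI$. We let
$\nu(\cI)\in\{0,1,2\}$ be the number of endpoints of $\cI$ that lie in $(a,b)$,
and we call these its {\it interior endpoints}.
\end{definition}

If the spectrum in $(\lambda_1,\lambda_2)$ is discrete, with orthonormal
eigenfunctions $\phi_k$, then
$\cN_{\cI}=\sum_k\int_{\cI}(B_1\phi_k,\phi_k)\,dx$. In particular,
$\cN_{(a,b)}$ is the number of eigenvalues.

\begin{definition}
An $n$-dimensional subspace of $\mathbb{C}^{2n}$ is {\it Lagrangian} if the form
$(Ju,v)$ vanishes on it. A {\it solution path} at $\lambda\in\mathbb{R}$ is a
family of Lagrangian subspaces $\ell(x)$ spanned by the columns of a
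$2n\times n$ matrix solution $\mathbf{X}(x)$ of (\ref{system}), called a frame.
\end{definition}

Let $\ell_1$ and $\ell_2$ be solution paths at $\lambda_1<\lambda_2$. A
{\it conjugate point} is a point $x$ with $\ell_1(x)\cap\ell_2(x)\ne\{0\}$. Under
Assumption {\bf (B)} all such crossings are isolated and positively directed
(see Theorem 1.1 of \cite{HS2} and Theorem 1.3 of \cite{HS1}). The Maslov index
over an open interval is therefore
\begin{equation}\label{maslov}
\mas(\ell_1,\ell_2;\cI)=\sum_{x\in\cI}\dim(\ell_1(x)\cap\ell_2(x))
=\sum_{x\in\cI}\dim\ker\mathbf{X}_1(x)^*J\mathbf{X}_2(x),
\end{equation}
and for our purposes (\ref{maslov}) can serve as its definition. For real
$\lambda\notin\sigma_{\ess}(\cL)$, the solutions that are square integrable near
$a$ and obey the boundary condition there form a solution path
$\ell_a(\cdot;\lambda)$. The path $\ell_b(\cdot;\lambda)$ is defined likewise
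(see Lemma \ref{path-lemma}).

Theorems 1.1 and 1.2 of \cite{HS1} assume that
$[\lambda_1,\lambda_2]\cap\sigma_{\ess}(\cL)=\emptyset$. They state that the
number of eigenvalues in $[\lambda_1,\lambda_2)$ is at least
$\mas(\ell_a(\cdot;\lambda_1),\ell_b(\cdot;\lambda_2);(a,b))$, with equality if
neither $\lambda_1$ nor $\lambda_2$ is an eigenvalue. This gives the total
number of conjugate points. Our aim is to find their number in each part of
$(a,b)$, a question that remains meaningful when the total is infinite.

The answer involves the constant
\begin{equation}\label{kappa}
\kappa:=\max_{0<k<1}\frac{\eE(k)}{2\pi\,\eK(\sqrt{1-k^2})}\approx0.1163,
\end{equation}
where $\eK(k)$ and $\eE(k)$ are the complete elliptic integrals of the first and
second kinds with modulus $k$. For $\delta_1,\delta_2>0$ we set
\begin{equation}\label{condition-number}
\cK:=\Big(1+\frac{\lambda_2-\lambda_1}{\delta_1}\Big)
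\Big(1+\frac{\lambda_2-\lambda_1}{\delta_2}\Big).
\end{equation}

\begin{theorem}\label{gap-theorem}
There is an absolute constant $C_0$ with the following property. Let Assumptions
{\bf (A)} and {\bf (B)} hold, and let $\lambda_1<\lambda_2$ lie outside
$\sigma_{\ess}(\cL)$. For $j=1,2$, choose $\delta_j>0$ so that $\cL$ has no
spectrum in $0<|\lambda-\lambda_j|<\delta_j$. Then for every open interval
$\cI\subset(a,b)$,
\begin{equation}\label{main-estimate}
\Big|\mas(\ell_a(\cdot;\lambda_1),\ell_b(\cdot;\lambda_2);\cI)
-\cN_{\cI}((\lambda_1,\lambda_2))\Big|
\le\nu(\cI)\,n\,(\kappa\log\cK+C_0),
\end{equation}
with the understanding that if one term on the left is infinite, so is the
other.
\end{theorem}

For $\cI=(a,b)$ the right-hand side is $0$, and we recover both assertions of
the theorems of \cite{HS1}. Nothing is assumed about the nature of the spectrum
between $\lambda_1$ and $\lambda_2$. On compact subintervals, the assumption on
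$\lambda_1$ and $\lambda_2$ themselves can also be dropped.

\begin{theorem}\label{all-energies-theorem}
Let Assumptions {\bf (A)} and {\bf (B)} hold. Let $\lambda_1<\lambda_2$ be any
real numbers, let $\ell_1,\ell_2$ be any solution paths at these values, and let
$\cI=(c,d)$ with $a<c<d<b$. Set
\begin{equation*}
\mathcal{E}:=\big|\mas(\ell_1,\ell_2;\cI)-\cN_{\cI}((\lambda_1,\lambda_2))\big|.
\end{equation*}

(i) We have $\mathcal{E}\le2n(\kappa\log\cK+C_0)$. Here each $\delta_j$ may be
chosen either as in Theorem \ref{gap-theorem}, when this is possible, or as
\begin{equation}\label{delta-gram}
\delta_j=\Big(\int_c^d\|\Phi(x;\lambda_j)^*B_1(x)\Phi(x;\lambda_j)\|\,dx\Big)^{-1},
\end{equation}
where $\Phi$ is the fundamental matrix of (\ref{system}) with
$\Phi(c;\lambda)=I_{2n}$.

(ii) We have $\mathcal{E}\le n(6\sqrt{\Gamma}+2C_0)$, where
\begin{equation*}
\Gamma:=\int_c^d\big(\|B_0+\lambda_1B_1\|+\|B_0+\lambda_2B_1\|\big)\,dx.
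\end{equation*}
\end{theorem}

One might hope for an error depending on $n$ alone. This fails even under all
the hypotheses of \cite{HS1}, and the error terms above are the correct ones.
The examples are Schr\"odinger operators $-\phi''+V\phi$ in
$L^2(\mathbb{R},\mathbb{C}^n)$, written as (\ref{system}) with
$y=\binom{\phi}{\phi'}$.

\begin{theorem}\label{sharpness-theorem}
Fix $n\ge1$, $\lambda_1=-4$, and $\lambda_2=-1$.

(i) For $\nu(\cI)=1$, and also for $\nu(\cI)=2$, estimate (\ref{main-estimate})
becomes false if $\kappa$ is replaced by any smaller number, whatever the value
of $C_0$. This is so even for Schr\"odinger operators with $-3\le V\le0$,
$V(\pm\infty)=0$, and $\lambda_1,\lambda_2$ in the resolvent set.

(ii) There exist a Schr\"odinger operator with $-3\le V\le0$, a constant
$c_0>0$, and bounded intervals $\cI_N$ with lengths $|\cI_N|\to\infty$, such
that for all solution paths $\ell_1,\ell_2$,
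\begin{equation*}
\mas(\ell_1,\ell_2;\cI_N)\le2n,\qquad
\cN_{\cI_N}((\lambda_1,\lambda_2))\ge c_0\,n\sqrt{|\cI_N|}.
\end{equation*}
Thus $\sqrt\Gamma$ cannot be replaced by $o(\sqrt\Gamma)$ in Theorem
\ref{all-energies-theorem}.
\end{theorem}

We make no claim of optimality for $C_0$, for the factor $6$, or for the choice
(\ref{delta-gram}).

We now describe the earlier work. Counting eigenvalues by zeros of Wronskians
goes back to Gesztesy, Simon, and Teschl \cite{GST}, who treated scalar
Sturm--Liouville operators. Jacobi and Dirac operators followed in
\cite{Teschl1996,Teschl1998}. Gesztesy and Zinchenko \cite{GZ} proved the result
for (\ref{system}) in the limit point case. Howard and Sukhtayev used the Maslov
index for regular systems \cite{HS2}, for singular systems \cite{HS1}, and
recently for singular pencils \cite{HS3}. These theorems compare total counts.

Local traces have been compared with counts of zeros at the level of limiting
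densities. For example, Simon \cite{Simon} shows that the normalized diagonal
Christoffel--Darboux kernel and the zero counting measure of orthogonal
polynomials have the same weak limits. Logarithmic growth is also familiar for
differences of spectral projections, from Anderson's orthogonality catastrophe
\cite{Anderson} and from the asymptotics that Pushnitski \cite{Pushnitski}
obtains under scattering assumptions. We are not aware of an earlier bound of
the form (\ref{main-estimate}), even for $n=1$.

Our proof uses the gluing of solutions at conjugate points from \cite{GST}, and
the truncated problems of \cite{GZ,HS1}. The main step is a sharp
Hilbert--Schmidt bound for contractions $X$ such that $AX+XB$ has low rank
(Lemma \ref{sylvester-lemma}). The singular values of such operators are known
to decay geometrically; see Penzl \cite{Penzl} and Beckermann and Townsend
\cite{BT}. Summing those bounds gives an estimate of logarithmic order. To reach
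the best constant, we estimate all the singular values jointly by means of an
obstacle problem.

{\it Plan of the paper}. Section \ref{operator-section} introduces the truncated
realizations $\cL_{\cI}$ and compares their spectral projections with those of
$\cL$. Section \ref{maslov-section} identifies the Maslov index over $\cI$ with
a spectral count for $\cL_{\cI}$. Theorems \ref{gap-theorem} and
\ref{all-energies-theorem} are proved in Section \ref{theorems-section}. Section
\ref{applications-section} treats Schr\"odinger operators and proves Theorem
\ref{sharpness-theorem}.

{\it Notational conventions}. We write
\begin{equation*}
\mu=\lambda_2-\lambda_1,\qquad \Delta=(\lambda_1,\lambda_2),\qquad
\Delta^c=(\mathbb{R}\cup\{\infty\})\setminus\Delta.
\end{equation*}
The product $(u,v)=v^*u$ is the Euclidean one. For a matrix or operator $X$, we
write $\|X\|$ for the operator norm, $\|X\|_{\HS}$ for the Hilbert--Schmidt
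norm, and $s_1(X)\ge s_2(X)\ge\dots$ for the singular values. The numerical
value of $\kappa$ is never used. We need only $\kappa\le1/(2\pi)$, which follows
from $\eE\le\pi/2\le\eK$.

\section{The Self-Adjoint Realizations $\cL$ and $\cL_{\cI}$}
\label{operator-section}

\subsection{Truncation}

For $\{y,f\},\{z,g\}\in\cL_M$ we have Green's identity
\begin{equation}\label{green}
(Jy,z)'=(B_1f,z)-(B_1y,g).
\end{equation}
If $\lambda$ is real and $\Phi=\Phi(\cdot;\lambda)$ is the fundamental matrix
with $\Phi(c)=I$, then $\Phi^*J\Phi=J$, and variation of parameters gives
\begin{equation}\label{variation}
y(x)=\Phi(x)\Big(y(c)-J\int_c^x\Phi^*B_1(f-\lambda y)\,d\xi\Big).
\end{equation}
By Assumption {\bf (B)}, $\int_c^d\Phi^*B_1\Phi\,dx$ is invertible for $c\ne d$.
Taking $\lambda=0$, we draw two conclusions. First, $y(c)$ is bounded in terms
of the norms of $y$ and $f$ on any interval adjacent to $c$. Thus $\cL_M$ embeds
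in $\cH\times\cH$, and point evaluations are continuous. Second, any value at
$c$ can be joined to any value at $d$ by taking $f=\Phi v$ on $(c,d)$ for a
suitable vector $v$. We call this {\it patching}.

An element of $\cL$ can be patched to $0$ near either endpoint without leaving
$\cL$. Hence (\ref{green}) and self-adjointness give
\begin{equation}\label{boundary-form}
\lim_{x\to a^+}(Jy,z)=\lim_{x\to b^-}(Jy,z)=0
\quad\text{for }\{y,f\},\{z,g\}\in\cL.
\end{equation}

Given $\cI$, choose a Lagrangian subspace at each interior endpoint. The
{\it truncation} $\cL_{\cI}$ consists of the restrictions to $\cI$ of those
$\{y,f\}\in\cL$ for which the values of $y$ at these endpoints lie in the chosen
subspaces. We regard it as a relation in $\cH_{\cI}:=\chi_{\cI}\cH\subset\cH$.

\begin{lemma}\label{truncation-lemma}
The truncation $\cL_{\cI}$ is a separated realization on $\cI$, and
$(\cL-i)^{-1}-(\cL_{\cI}-i)^{-1}:\cH_{\cI}\to\cH$ has rank at most $\nu(\cI)n$.
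\end{lemma}

\begin{proof}
Write $\nu=\nu(\cI)$. The elements of $\cL$ with $y=0$ at the interior endpoints
form a subspace $\mathcal{S}$ of codimension $2\nu n$. Let $\tilde{\cL}$ be the
direct sum of $\cL_{\cI}$ and truncations to the remaining pieces of $(a,b)$. It
is symmetric by (\ref{green}) and (\ref{boundary-form}). By patching and
Definition \ref{realization-definition}(ii), it contains $\mathcal{S}$ with
codimension $2\nu n$.

The maps $\{y,f\}\mapsto f\pm iy$ are bijections from $\cL$ to $\cH$ and are
injective on $\tilde{\cL}$. Counting codimensions, we find that they map
$\tilde{\cL}$ onto $\cH$. So $\tilde{\cL}$ and its summands are self-adjoint.
Property (ii) of Definition \ref{realization-definition} is inherited from
$\cL$.

Finally, the elements of $\cL_{\cI}$ with $y=0$ at the interior endpoints have
codimension $\nu n$, and their extensions by zero belong to $\cL$. The two
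resolvents therefore agree on a subspace of codimension $\nu n$ in $\cH_{\cI}$.
\end{proof}

We denote the spectral measure of $\cL_{\cI}$ by $P_{\cI}$. The proof shows that
cutting $(a,b)$ at finitely many points changes the resolvent by an operator of
finite rank. If $\nu(\cI)=2$, then $\cL_{\cI}$ has compact resolvent by
(\ref{variation}). Hence the sets
\begin{equation*}
\sigma^a_{\ess}:=\sigma_{\ess}(\cL_{(a,c)}),\qquad
\sigma^b_{\ess}:=\sigma_{\ess}(\cL_{(c,b)})
\end{equation*}
depend neither on $c$ nor on the boundary condition at $c$, and their union is
$\sigma_{\ess}(\cL)$.

\begin{lemma}\label{path-lemma}
For $\lambda\in\mathbb{R}$, let $\ell_a(x;\lambda)$ consist of the values $u(x)$
of the solutions of (\ref{system}) for which $\{u,\lambda u\}$ agrees near $a$
with an element of $\cL$. Then $\dim\ell_a(x;\lambda)\le n$, so every eigenvalue
of $\cL$ has multiplicity at most $n$. If $\lambda\notin\sigma^a_{\ess}$, then
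$\ell_a(\cdot;\lambda)$ is a solution path. The same statements hold at $b$.
\end{lemma}

\begin{proof}
By (\ref{green}) and (\ref{boundary-form}), the form $(Ju,v)$ vanishes on
$\ell_a(x;\lambda)$, which gives the bound on the dimension. If
$\lambda\notin\sigma^a_{\ess}$, the map $\{y,f\}\mapsto f-\lambda y$ is Fredholm
of index $0$ on $\cL_{(a,c)}$. Dropping the boundary condition at $c$ raises the
index to $n$, so the kernel then has dimension at least $n$.
\end{proof}

\subsection{An Obstacle Problem}

For a measure $\tau$ on $[0,1]$, let
\begin{equation*}
U^\tau(s):=\int\log\Big|\frac{x+s}{x-s}\Big|\,d\tau(x),\qquad 0\le s\le1.
\end{equation*}
This is the Green potential of $\tau$ in the right half-plane.

\begin{lemma}\label{obstacle-lemma}
There is a positive measure $\tau$ on $[0,1]$, of mass $2\kappa$ and with
density at most a constant times $(1-x)^{-1/2}$, such that $U^\tau(s)\ge s^2$
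for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$, to be chosen below. We use the classical integral
\begin{equation}\label{arcsine}
\frac1\pi\,\mathrm{p.v.}\!\int_{\alpha^2}^1
\frac{d\xi}{\sqrt{(1-\xi)(\xi-\alpha^2)}\,(\xi-\zeta)}=
\begin{cases}
\big((1-\zeta)(\alpha^2-\zeta)\big)^{-1/2},&\zeta<\alpha^2,\\
0,&\alpha^2<\zeta<1.
\end{cases}
\end{equation}
For $\zeta<1$ define
\begin{equation*}
R(\zeta)=\sqrt{\frac{\max\{\alpha^2-\zeta,0\}}{1-\zeta}},\qquad
\mathcal{C}g(\zeta)=\frac1\pi\,\mathrm{p.v.}\!\int_{\alpha^2}^1
\sqrt{\frac{\xi-\alpha^2}{1-\xi}}\,\frac{g(\xi)\,d\xi}{\xi-\zeta}.
\end{equation*}
Then (\ref{arcsine}) gives $\mathcal{C}1=1-R$. By partial fractions,
$\mathcal{C}$ maps $(\xi+t)^{-1}$ to $(R(-t)-R(\zeta))/(\zeta+t)$ for $t>0$.
Consequently, for $0<\zeta<1$,
\begin{equation*}
\mathcal{C}g_t(\zeta)=\frac{\zeta}{\zeta+t}-R(\zeta)g_t(\zeta),
\quad\text{where}\quad g_t(\xi):=1-\frac{t}{R(-t)(\xi+t)}.
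\end{equation*}
Both $g_t$ and $g_t'$ are $O((1+t)^{-1})$, locally uniformly in $\xi>0$. We may
thus integrate this identity against $\frac2\pi t^{-1/2}dt$. The result is
$\mathcal{C}\Omega(\zeta)=2\sqrt\zeta-R(\zeta)\Omega(\zeta)$, where
\begin{equation*}
\Omega(\xi):=\frac2\pi\int_0^\infty g_t(\xi)\frac{dt}{\sqrt t}
=2\sqrt\xi-\frac2\pi\int_0^\infty
\Big(\sqrt{\frac{1+t}{\alpha^2+t}}-1\Big)\frac{\sqrt t\,dt}{t+\xi}.
\end{equation*}
The function $\Omega$ is continuous and strictly increasing on $[0,\infty)$. Set
\begin{equation*}
d\tau(x)=\frac1\pi\sqrt{\frac{x^2-\alpha^2}{1-x^2}}\;\Omega(x^2)\,dx,
\qquad\alpha<x<1.
\end{equation*}
The potential $U^\tau$ is continuous and vanishes at $0$. For $s\ne\alpha,1$ its
derivative is
$\mathrm{p.v.}\int2x(x^2-s^2)^{-1}d\tau(x)=\mathcal{C}\Omega(s^2)$. Therefore
\begin{equation}\label{potential}
U^\tau(s)=s^2-\int_0^sR(x^2)\Omega(x^2)\,dx.
\end{equation}

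The number $\int_0^\alpha R(x^2)\Omega(x^2)\,dx$ depends continuously on
$\alpha$. It tends to $1$ as $\alpha\to1$. For small $\alpha$ it is negative,
because then $\Omega(\alpha^2)<0$. We choose $\alpha$ so that it vanishes. Then
$\Omega$ changes sign from negative to positive inside $(0,\alpha^2)$, so
$\tau$ is positive. Moreover, (\ref{potential}) gives $U^\tau(s)\ge s^2$ on
$[0,1]$, with equality on $[\alpha,1]$.

It remains to find the mass $|\tau|$. For $0<\beta<1$, let
$d\omega_\beta=((1-x^2)(x^2-\beta^2))^{-1/2}dx$ on $(\beta,1)$. By
(\ref{arcsine}), the derivative of $U^{\omega_\beta}$ is
$\pi((1-s^2)(\beta^2-s^2))^{-1/2}$ on $(0,\beta)$ and $0$ on $(\beta,1)$. Thus
$U^{\omega_\beta}\le\pi\eK(\beta)$, with equality on $[\beta,1]$. The
substitution $x^2=1-(1-\beta^2)\sin^2\theta$ and Fubini's theorem now give
\begin{equation*}
\eE(\sqrt{1-\beta^2})=\int x^2\,d\omega_\beta\le\int U^\tau d\omega_\beta
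=\int U^{\omega_\beta}d\tau\le\pi\eK(\beta)\,|\tau|.
\end{equation*}
Both inequalities are equalities for $\beta=\alpha$. So the maximum in
(\ref{kappa}) is attained, and $|\tau|=2\kappa$.
\end{proof}

\subsection{A Hilbert--Schmidt Estimate}

\begin{lemma}\label{sylvester-lemma}
There is an absolute constant $C_1$ such that the following holds. Let $X$ be an
operator between Hilbert spaces with $\|X\|\le1$, and let $A$ and $B$ be
self-adjoint operators with spectra in $[1,\Lambda]$. If $\rank(AX+XB)\le r$,
then
\begin{equation*}
\|X\|_{\HS}^2\le r(\kappa\log\Lambda+C_1).
\end{equation*}
\end{lemma}

\begin{proof}
The operator $X=\int_0^\infty e^{-tA}(AX+XB)e^{-tB}dt$ is compact. Let
$\sigma_1,\dots,\sigma_m\in(0,1]$ be finitely many of its non-zero singular
values, and let $\Sigma=\diag(\sigma_j)$. It suffices to bound
$\sum\sigma_j^2$. There are isometries $U,V$ defined on $\mathbb{C}^m$ with
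$XV=U\Sigma$ and $U^*X=\Sigma V^*$. Put
\begin{equation*}
S=\tfrac12(U^*AU+V^*BV),\qquad F=U^*(AX+XB)V.
\end{equation*}
Then $I\le S\le\Lambda I$ and $S\Sigma+\Sigma S=\frac12(F+F^*)$.

The quadratic form of this last matrix vanishes on $\ker F$, so the matrix has
at most $r$ positive eigenvalues. Its positive part can thus be written as
$\Lambda pp^*$, with $p\in\mathbb{C}^{m\times r}$ and $\|p\|^2\le2$. The matrix
$S_+:=\Lambda\int_0^\infty e^{-t\Sigma}pp^*e^{-t\Sigma}dt$ satisfies
\begin{equation*}
S_+\Sigma+\Sigma S_+=\Lambda pp^*,\qquad S_+\ge S\ge I.
\end{equation*}
Let $g=\sqrt\Lambda\,S_+^{-1}p$. Then $gg^*=\Sigma S_+^{-1}+S_+^{-1}\Sigma$, so
$\|g\|^2\le2$. Also $S_+\Sigma S_+^{-1}=-\Sigma+\sqrt\Lambda\,pg^*$. Taking
determinants, we obtain
\begin{equation}\label{blaschke}
\prod_{j=1}^m\frac{x+\sigma_j}{x-\sigma_j}
=\det\big(I_r+\sqrt\Lambda\,g^*(x-\Sigma)^{-1}p\big).
\end{equation}

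Let $W=(p\ \ g)$, so that $\|W\|^2\le4$, and define
\begin{equation*}
M(z)=W^*(\Sigma-z)^{-1}W,\qquad u(z)=\log|\det(I_{2r}-iM(z))|.
\end{equation*}
For real $x\ne\sigma_j$, the matrix $M(x)$ is self-adjoint and has
$-g^*(x-\Sigma)^{-1}p$ as a block. We apply to (\ref{blaschke}) the inequalities
$|\det(I+Y)|\le\prod_l(1+s_l(Y))$ and
$1+\sqrt\Lambda s\le\sqrt{2\Lambda}\,|1\pm is|$. This gives
\begin{equation}\label{pointwise}
\sum_{j=1}^m\log\Big|\frac{x+\sigma_j}{x-\sigma_j}\Big|
\le\frac r2\log(2\Lambda)+u(x).
\end{equation}

For $\operatorname{Im}z>0$ we have $\operatorname{Re}(I-iM(z))\ge I$. So $u$ is
harmonic and non-negative in the upper half-plane, and it dominates the Poisson
integral of its boundary values. In particular, for $\eta>0$,
\begin{equation*}
\frac1\pi\int_0^1\frac{\eta\,u(x)\,dx}{(1-x)^2+\eta^2}
\le u(1+i\eta)\le2r\log(1+4/\eta).
\end{equation*}
We multiply by $\eta^{-1/2}$ and integrate over $0<\eta<1$. Since
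\begin{equation*}
\int_0^1\frac{\eta^{1/2}\,d\eta}{(1-x)^2+\eta^2}\ge\frac{1}{3\sqrt{1-x}}
\qquad(0\le x<1),
\end{equation*}
we find $\int_0^1u(x)(1-x)^{-1/2}dx\le Cr$ with an absolute constant $C$.

Finally we integrate (\ref{pointwise}) against the measure of Lemma
\ref{obstacle-lemma}:
\begin{equation*}
\sum_j\sigma_j^2\le\sum_jU^\tau(\sigma_j)
\le r\kappa\log(2\Lambda)+\int u\,d\tau\le r(\kappa\log\Lambda+C_1).
\qedhere
\end{equation*}
\end{proof}

\subsection{Comparison of Spectral Projections}

The next lemma requires only one of $\cL$ and $\cL_{\cI}$ to have little
spectrum near each $\lambda_j$. This is what will allow us to treat energies in
the essential spectrum.

\begin{lemma}\label{comparison-lemma}
Let $\cL_{\cI}$ be any truncation, and let $r=\nu(\cI)n$. For any
$\delta_1,\delta_2>0$, let $\cK$ be given by (\ref{condition-number}), and set
\begin{equation*}
Z_j=(\lambda_j-\delta_j,\lambda_j+\delta_j),\qquad
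m_j=\min\{\rank P(Z_j),\,\rank P_{\cI}(Z_j)\}.
\end{equation*}
Then $\|P(\Delta)P_{\cI}(\Delta^c)\|_{\HS}^2$ and
$\|P(\Delta^c)P_{\cI}(\Delta)\|_{\HS}^2$ are both at most
\begin{equation*}
r(\kappa\log\cK+C_1+3)+m_1+m_2.
\end{equation*}
\end{lemma}

\begin{proof}
For Borel sets $S,S'\subset\mathbb{R}\cup\{\infty\}$, consider the contraction
$X=P(S)P_{\cI}(S')$ from $\ran P_{\cI}(S')$ to $\ran P(S)$. The quantity
$\|X\|_{\HS}^2$ is additive in $S$ and in $S'$. Set
\begin{equation*}
p_1(t)=\frac{t-\lambda_1}{t-i},\qquad p_2(t)=\frac{\lambda_2-t}{t-i},\qquad
\varphi(t)=\frac{p_1(t)}{p_2(t)}=\frac{t-\lambda_1}{\lambda_2-t}.
\end{equation*}
Both $p_1$ and $p_2$ are affine functions of $(t-i)^{-1}$, and expanding gives
\begin{multline}\label{displacement}
p_1(\cL)Xp_2(\cL_{\cI})-p_2(\cL)Xp_1(\cL_{\cI})\\
=\mu\,P(S)\big((\cL_{\cI}-i)^{-1}-(\cL-i)^{-1}\big)P_{\cI}(S').
\end{multline}
By Lemma \ref{truncation-lemma}, this operator has rank at most $r$. Note that
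$1/p_2$ is bounded wherever $\varphi$ is bounded, and $1/p_1$ is bounded
wherever $1/\varphi$ is. We obtain two estimates.

\medskip
(a) {\it If $|\varphi|\ge2\eta>0$ on one of $S,S'$ and $|\varphi|\le\eta$ on the
other, then $\|X\|_{\HS}^2\le4r/3$.} Suppose that $|\varphi|\ge2\eta$ on $S$,
the other case being symmetric. By (\ref{displacement}),
$X-(1/\varphi)(\cL)X\varphi(\cL_{\cI})$ has rank at most $r$. By iteration, $X$
differs from an operator of norm at most $2^{-l}$ by an operator of rank at most
$lr$. So $s_{lr+1}(X)\le2^{-l}$ for all $l\ge0$, and we sum the squares.

\medskip
(b) {\it If $\varphi$ is positive on one of $S,S'$ and negative on the other,
and $0<\eta\le|\varphi|\le\eta\Lambda$ on both, then
$\|X\|_{\HS}^2\le r(\kappa\log\Lambda+C_1)$.} Here
$\varphi(\cL)X-X\varphi(\cL_{\cI})$ has rank at most $r$. So Lemma
\ref{sylvester-lemma} applies with $A=|\varphi|(\cL)/\eta$ and
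$B=|\varphi|(\cL_{\cI})/\eta$.

\medskip
Now start with $(S,S')$ equal to $(\Delta,\Delta^c)$ or $(\Delta^c,\Delta)$, and
put $K_j=1+\mu/\delta_j$. For $j=1,2$, delete $Z_j$ from $S$ if
$m_j=\rank P(Z_j)$, and from $S'$ otherwise. This lowers $\|X\|_{\HS}^2$ by at
most $m_1+m_2$.

On the set from which $Z_1$ was deleted we have $|\varphi|\ge1/K_1$. By (a), we
can delete $\{|\varphi|<1/(2K_1)\}$ from the other set at a cost of at most
$4r/3$. On the set from which $Z_2$ was deleted we have $|\varphi|\le K_2$, and
we can delete $\{|\varphi|>2K_2\}$ from the other set at the same cost. To the
remaining sets we apply (b) with $\Lambda=4\cK$. The lemma follows, because
$8/3+\kappa\log4<3$.
\end{proof}

\section{The Maslov Index}\label{maslov-section}

We need the total count of conjugate points for truncations, whose spectra we
do not control at $\lambda_1$ and $\lambda_2$. We therefore prove the following
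version of the counting theorems of \cite{GST,GZ,HS1,HS2}. The lower bound on
the rank uses the gluing idea of \cite{GST}, and the upper bound uses an
identity of Picone type.

\begin{lemma}\label{count-lemma}
Suppose that $\lambda_1\notin\sigma^a_{\ess}$ and
$\lambda_2\notin\sigma^b_{\ess}$. Let $\ell_1=\ell_a(\cdot;\lambda_1)$ and
$\ell_2=\ell_b(\cdot;\lambda_2)$. Then
$\mas(\ell_1,\ell_2;(a,b))=\rank P(\Delta)$.
\end{lemma}

\begin{proof}
For $\mathbf{y}=\{y,f\}$ and $\mathbf{z}=\{z,g\}$ in $\cL$, set
$Q(\mathbf{y},\mathbf{z})=\langle f-\lambda_1y,g-\lambda_2z\rangle$. This is a
continuous Hermitian form on $\cL$, and
\begin{equation}\label{Q-spectral}
Q(\mathbf{y},\mathbf{y})=\int_{\mathbb{R}}(t-\lambda_1)(t-\lambda_2)\,
\langle P(dt)y,y\rangle+\|P(\{\infty\})f\|^2.
\end{equation}

{\it Lower bound on the rank.} Let $x_1<\dots<x_p$ be conjugate points, and let
$v_k\in\ell_1(x_k)\cap\ell_2(x_k)$. Let $y_k$ have the value $v_k$ at $x_k$, and
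let it solve (\ref{system}) with $\lambda=\lambda_1$ to the left of $x_k$ and
with $\lambda=\lambda_2$ to the right. This defines
$\mathbf{y}_k=\{y_k,f_k\}\in\cL$, with
\begin{equation*}
f_k-\lambda_1y_k=\mu\chi_{(x_k,b)}y_k,\qquad
f_k-\lambda_2y_k=-\mu\chi_{(a,x_k)}y_k.
\end{equation*}
Hence $Q(\mathbf{y}_j,\mathbf{y}_k)=0$ for $k\le j$. Since $Q$ is Hermitian, this
holds for all $j$ and $k$.

Let $\{y,f\}=\sum_k\mathbf{y}_k$, and suppose that $P(\Delta)y=0$. By
(\ref{Q-spectral}), $P(\{\infty\})f=0$ and
$y\in\ran P(\{\lambda_1,\lambda_2\})$. Thus
\begin{equation*}
\sum_k\chi_{(x_k,b)}y_k=\mu^{-1}(f-\lambda_1y)=P(\{\lambda_2\})y
\quad\text{in }\cH.
\end{equation*}
The right-hand side is a solution of (\ref{system}), and Assumption {\bf (B)} on
$(a,x_1)$ shows that it is zero. Applying {\bf (B)} on the subsequent intervals
gives $v_1=0$, then $v_2=0$, and so on. So the linear map
$(v_k)\mapsto P(\Delta)y$ is injective, and
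$\rank P(\Delta)\ge\mas(\ell_1,\ell_2;(a,b))$.

\medskip
{\it Upper bound on the rank.} We may assume that the Maslov index $m$ is
finite. Let $x_1,\dots,x_p$ now be all the conjugate points. The subspace
\begin{equation*}
\cL^\sharp=\{\mathbf{y}\in\cL:\ y(x_k)\in\ell_1(x_k)+\ell_2(x_k)
\text{ for }1\le k\le p\}
\end{equation*}
has codimension at most $m$. By (\ref{Q-spectral}), $Q$ is negative definite on
a subspace of dimension $\rank P(\Delta)$. It therefore suffices to show that
$Q\ge0$ on $\cL^\sharp$.

Let $\mathbf{X}_j$ be a frame for $\ell_j$. Call $\mathbf{y}\in\cL$ {\it simple}
if near each of the points $a,x_1,\dots,x_p,b$ it has the form
$\{u_1+u_2,\lambda_1u_1+\lambda_2u_2\}$ with $u_j=\mathbf{X}_j\zeta_j$ and
constant vectors $\zeta_j$, where $\zeta_2=0$ near $a$ and $\zeta_1=0$ near $b$.
The matrix $(\mathbf{X}_1\ \mathbf{X}_2)$ is invertible away from the conjugate
points. So for a simple element we can write $y=u_1+u_2$ on all of $(a,b)$, with
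$u_j=\mathbf{X}_j\zeta_j$ and $\zeta_j$ locally absolutely continuous.

Put $h=f-\lambda_1u_1-\lambda_2u_2$. Then
$B_1h=J(\mathbf{X}_1\zeta_1'+\mathbf{X}_2\zeta_2')$, and the relations
$\mathbf{X}_j^*J\mathbf{X}_j=0$ give
\begin{equation*}
(Ju_2,u_1)'=\mu(B_1u_2,u_1)+(B_1h,u_1)-(B_1u_2,h).
\end{equation*}
Since $f-\lambda_1y=h+\mu u_2$ and $f-\lambda_2y=h-\mu u_1$, it follows that
\begin{equation*}
\big(B_1(f-\lambda_1y),f-\lambda_2y\big)=(B_1h,h)-\mu(Ju_2,u_1)'.
\end{equation*}
The function $(Ju_2,u_1)$ vanishes near $a$ and $b$, so
$Q(\mathbf{y},\mathbf{y})=\|h\|^2\ge0$.

It remains to show that simple elements are dense in $\cL^\sharp$. Fix a point
$x_0$ that is not conjugate, and let $\cL^0\subset\cL$ be defined by
$y(x_0)=\dots=y(x_p)=0$. By patching, every element of $\cL^\sharp$ is the sum
of a simple element and an element of $\cL^0$. Define $T:\cL^0\to\cH$ by
$T\mathbf{y}=f-\lambda_1y$ on $(a,x_0)$ and $T\mathbf{y}=f-\lambda_2y$ on
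$(x_0,b)$. The space $\cL^0$ is closed and of finite codimension in
$\cL_{(a,x_0)}\oplus\cL_{(x_0,b)}$, so our hypotheses make $T$ a Fredholm
operator.

A dense subspace of $\cH$ meets the closed, finite-codimensional space $\ran T$
in a dense subspace. By the open mapping theorem, its preimage under $T$ is
dense. Hence the elements of $\cL^0$ for which $T\mathbf{y}$ vanishes near
$a,x_1,\dots,x_p,b$ are dense in $\cL^0$. Such an element vanishes near each
conjugate point, by uniqueness for the initial value problem. It is a solution
in $\ell_1$ near $a$ and a solution in $\ell_2$ near $b$. So it is simple.
\end{proof}

\section{Proofs of the Main Theorems}\label{theorems-section}

The two proofs begin in the same way. Let $\cI=(c,d)$, and in the setting of
Theorem \ref{gap-theorem} write $\ell_1=\ell_a(\cdot;\lambda_1)$ and
$\ell_2=\ell_b(\cdot;\lambda_2)$. Let $\cL_{\cI}$ be the truncation with the
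conditions $y(c)\in\ell_1(c)$ if $c>a$, and $y(d)\in\ell_2(d)$ if $d<b$.

An interior endpoint contributes no essential spectrum. So in both settings
Lemma \ref{count-lemma} applies to $\cL_{\cI}$, and the two paths in that lemma
are the restrictions of $\ell_1$ and $\ell_2$. Thus
\begin{equation}\label{truncated-count}
\mas(\ell_1,\ell_2;\cI)=\rank P_{\cI}(\Delta).
\end{equation}
Since $P(\Delta)+P(\Delta^c)=I$ and
$P_{\cI}(\Delta)+P_{\cI}(\Delta^c)=\chi_{\cI}$, we have
\begin{align*}
\rank P_{\cI}(\Delta)&=\|P(\Delta)P_{\cI}(\Delta)\|_{\HS}^2
+\|P(\Delta^c)P_{\cI}(\Delta)\|_{\HS}^2,\\
\cN_{\cI}(\Delta)&=\|P(\Delta)P_{\cI}(\Delta)\|_{\HS}^2
+\|P(\Delta)P_{\cI}(\Delta^c)\|_{\HS}^2.
\end{align*}
The first terms on the right coincide. The second terms are non-negative and are
bounded by Lemma \ref{comparison-lemma}. So if $m_1$ and $m_2$ are finite, the
two counts are either both infinite, or both finite with
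\begin{equation}\label{master}
\big|\mas(\ell_1,\ell_2;\cI)-\cN_{\cI}(\Delta)\big|
\le\nu(\cI)\,n\,(\kappa\log\cK+C_1+3)+m_1+m_2.
\end{equation}
We set $C_0=C_1+5$.

\subsection{Proof of Theorem \ref{gap-theorem}}

If $\nu(\cI)=0$, the assertion is Lemma \ref{count-lemma}. Otherwise, our choice
of $\delta_j$ gives $P(Z_j)=P(\{\lambda_j\})$, so $m_j\le n$ by Lemma
\ref{path-lemma}. Then (\ref{master}) implies (\ref{main-estimate}).
\hfill$\square$

\subsection{Proof of Theorem \ref{all-energies-theorem}}

(i) It is enough to show that $m_j\le n$ also for the choice (\ref{delta-gram}).
If $\{y,f\}\in\cL_{\cI}$ and $y(c)=0$, then (\ref{variation}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{volterra}
\delta_j\|y\|\le\|f-\lambda_jy\|.
\end{equation}
On the other hand, let $y\in\ran P_{\cI}(Z_j)$ be non-zero, and let
$f=\int_{Z_j}t\,P_{\cI}(dt)y$. Then $\|f-\lambda_jy\|<\delta_j\|y\|$. The map
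$\{y,f\}\mapsto y(c)\in\ell_1(c)$ is therefore injective on these pairs, and
$\rank P_{\cI}(Z_j)\le n$.

\medskip
(ii) Let $p=\lceil\sqrt\Gamma/2\rceil$ and $\gamma=\Gamma/p\le2\sqrt\Gamma$.
Divide $\cI$ into $p$ intervals, each contributing $\gamma$ to the integral
$\Gamma$. On each of them $\mu\int\|B_1\|\,dx\le\gamma$, and the fundamental
matrix at $\lambda_j$, normalized at the left endpoint, has norm at most
$e^\gamma$.

Hence (\ref{volterra}) holds with $\delta_j=\mu\gamma^{-1}e^{-2\gamma}$ whenever
$y$ vanishes at all $p$ left endpoints. As in (i), this gives $m_j\le2np$. Also
$\cK=(1+\gamma e^{2\gamma})^2\le e^{6\gamma}$. By (\ref{master}),
\begin{equation*}
\mathcal{E}\le2n(6\kappa\gamma+C_1+3)+4np
\le n\big((24\kappa+2)\sqrt\Gamma+2C_0\big),
\end{equation*}
and $24\kappa+2<6$.
\hfill$\square$

\section{Applications}\label{applications-section}

Here we consider $H=-d^2/dx^2+V$ in $L^2(\mathbb{R},\mathbb{C}^n)$, with $V$
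bounded and self-adjoint. This is (\ref{system}) with
$B_0+\lambda B_1=\diag(\lambda I_n-V,I_n)$, and $\cL$ is the graph of $H$.

\subsection{Counting States in Spectral Bands}

Fix $\lambda_1<\lambda_2$ and any solution paths at these values. By Theorem
\ref{all-energies-theorem}, the number of conjugate points in $(0,R)$, counted
with multiplicity, differs from $\cN_{(0,R)}(\Delta)$ as $R\to\infty$ by
\begin{itemize}
\item $O(1)$, if neither $\lambda_j$ is in $\sigma_{\ess}(H)$;
\item $O(\log R)$, if at each $\lambda_j\in\sigma_{\ess}(H)$ the solutions grow
at most polynomially;
\item $O(\sqrt R)$ in all cases.
\end{itemize}
In particular, $R^{-1}\cN_{(0,R)}(\Delta)$ converges exactly when the conjugate
points have a density, and the limit is that density. No periodicity or
ergodicity of $V$ is needed for these rates.

\subsection{Reflectionless Potentials}

The examples for Theorem \ref{sharpness-theorem} are reflectionless potentials,
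in the sense of Kay and Moses \cite{KM}, whose eigenvalues approach $-1$
geometrically from alternate sides. We parametrize them by their Dirichlet data
at $0$, in the manner of Marchenko \cite{Marchenko}, and verify directly the
properties we need. In this subsection $n=1$, $\lambda_1=-4$, and
$\lambda_2=-1$.

Fix $k\in(0,1)$, and write $\eK=\eK(k)$, $\eK'=\eK(\sqrt{1-k^2})$, $\eE=\eE(k)$,
and $q=e^{-\pi\eK'/\eK}$. For $N\ge1$ and $0\le j\le2N-1$, let $t_j=(-q)^j$, and
define $w_j>0$ by
\begin{equation}\label{weights}
w_j^2=2t_j\prod_{i\ne j}\frac{t_j+t_i}{t_j-t_i}
=2q^j\prod_{m=1}^{j}\frac{1+(-q)^m}{1-(-q)^m}
\prod_{m=1}^{2N-1-j}\frac{1+(-q)^m}{1-(-q)^m}.
\end{equation}
Partial fractions give
\begin{equation*}
\prod_j\frac{z-t_j}{z+t_j}=1-\sum_j\frac{w_j^2}{z+t_j}.
\end{equation*}
We evaluate this identity and its derivative at $z=t_i$. The result is that the
vectors $v_i\in\mathbb{R}^{2N}$ with entries $v_{ij}=w_iw_j/(t_i+t_j)$ are
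orthonormal eigenvectors of $T:=-\diag(t_j)+ww^T$, with eigenvalues $t_i$.

\begin{claim}\label{elliptic-claim}
Let $S_N$ be the sum of $v_{ij}^2$ over even $i$ and even $j$. Then
$S_N/N\to\eE/\eK$ as $N\to\infty$.
\end{claim}

\begin{proof}
We use the following classical identities (Chapters 21 and 22 of \cite{WW}):
\begin{gather*}
\prod_{m\ge1}\frac{1-(-q)^m}{1+(-q)^m}=\sum_{m\in\mathbb{Z}}q^{m^2}
=\sqrt{2\eK/\pi},\\
\operatorname{dn}u=\frac{\pi}{\eK}\sum_{m\in\mathbb{Z}}
\frac{q^{|m|}}{1+q^{2|m|}}\cos\frac{m\pi u}{\eK},\qquad
\int_0^{\eK}\operatorname{dn}^2u\,du=\eE.
\end{gather*}
By (\ref{weights}), the numbers $w_j^2/(2q^j)$ are bounded above and below by
positive constants depending only on $q$. They tend to $\pi/(2\eK)$ when both
$j$ and $2N-j$ tend to infinity. So for $i=j+2m$ we have $v_{ij}=O(q^{|m|})$,
and for fixed $m$ and even $j$ the limit of $v_{ij}$ is
$\frac{\pi}{\eK}q^{|m|}/(1+q^{2|m|})$. By dominated convergence and Parseval's
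identity, $S_N/N$ tends to the mean value of $\operatorname{dn}^2$.
\end{proof}

Fix $\epsilon\in(0,\frac12]$. Let
\begin{equation*}
p_j=(-1)^j\sqrt{1-\epsilon t_j},\qquad D=\diag(p_j),\qquad
M=(I+\epsilon T)^{1/2}.
\end{equation*}
Then $D<I$ and $M^2=D^2+\epsilon ww^T$. Also $Mv_i=s_iv_i$, where
$s_i=\sqrt{1+\epsilon t_i}$. Define a symmetric matrix $G(x)$, a vector
$\psi(x)$, and a potential $V_N$ by
\begin{equation*}
G'=\psi\psi^T,\quad\psi'=-G\psi,\quad G(0)=D,\quad\psi(0)=\sqrt\epsilon\,w,
\qquad V_N=-2|\psi|^2.
\end{equation*}

\begin{claim}\label{soliton-claim}
The potential $V_N$ is defined on $\mathbb{R}$, takes values in $[-3,0]$, and
vanishes at $\pm\infty$. The negative eigenvalues of $H$ are exactly the numbers
$-1-\epsilon t_i$. Moreover,
\begin{equation}\label{left-mass}
\cN_{(-\infty,0)}(\Delta)\ge S_N-\epsilon N,
\end{equation}
while
\begin{equation}\label{disconjugate}
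\int_{-\infty}^0\big(|\phi'|^2+(V_N+1)|\phi|^2\big)\,dx\ge0
\quad\text{for all }\phi\in H^1_0((-\infty,0)).
\end{equation}
\end{claim}

\begin{proof}
The matrix $G^2+\psi\psi^T$ has zero derivative, so it equals $M^2$. This gives
global existence and $|\psi|^2\le\|M\|^2\le3/2$. Since $G$ is monotone and
bounded, $\psi$ is square integrable. So is $\psi'$, and hence
$\psi(\pm\infty)=0$. Next,
$\psi''=G^2\psi-|\psi|^2\psi=(M^2+V_N)\psi$. Thus $\psi_i:=v_i^T\psi$, which has
$\psi_i(0)=\sqrt\epsilon\,w_i\ne0$, is an eigenfunction with eigenvalue
$-s_i^2$.

The limits $G(\pm\infty)$ are square roots of $M^2$, which has simple
eigenvalues. So each $v_i$ is an eigenvector of both limits, with eigenvalue
$s_i$ or $-s_i$. As $v_i^T(G(\infty)-G(-\infty))v_i=\|\psi_i\|^2>0$, we must
have $G(\pm\infty)=\pm M$. The eigenvalue $-s_i^2$ lies in $\Delta$ exactly when
$i$ is even, and
\begin{equation}\label{mass-formula}
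\frac{1}{\|\psi_i\|^2}\int_{-\infty}^x\psi_i^2\,d\xi
=\frac{v_i^T(M+G(x))v_i}{2s_i}.
\end{equation}
At $x=0$ the right-hand side is $\frac12\sum_j(1+p_j/s_i)v_{ij}^2$. Since
$|p_j/s_i-(-1)^j|\le2\epsilon$, summing over even $i$ gives (\ref{left-mass}).

Now let $u_s(x)=e^{sx}\det(s-G(x))$. For large $s$ we have $u_s'/u_s=s-h$, where
$h=\psi^T(s-G)^{-1}\psi$ satisfies $h'=2|\psi|^2-2sh+h^2$. It follows that
$u_s''=(s^2+V_N)u_s$, and by analyticity this holds for all $s$. If $s>0$ is not
one of the $s_i$, then $u_s$ decays exponentially at $-\infty$ and grows at
$+\infty$, so $-s^2$ is not an eigenvalue.

Finally, $G(x)\le D<I$ for $x\le0$. So $u_1$ is a positive solution at
$\lambda=-1$ on $(-\infty,0]$. For compactly supported $\phi$, the integral in
(\ref{disconjugate}) equals $\int u_1^2|(\phi/u_1)'|^2dx$, and
(\ref{disconjugate}) follows by density.
\end{proof}

\begin{claim}\label{length-claim}
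There is a constant $L$, depending only on $q$ and $\epsilon$, such that
$\cN_{(-\infty,-LN^2)}(\Delta)\le1$ for the potential $V_N$.
\end{claim}

\begin{proof}
Below, $c$ and $C$ denote positive constants depending only on $q$ and
$\epsilon$. The functions $\psi_i$ are linearly independent on every interval.
So $M+G(x)=\int_{-\infty}^x\psi\psi^Td\xi$ and
$M-D=\int_0^\infty\psi\psi^Td\xi$ are positive definite.

Let $\eta$ be the least eigenvalue of $M-D$. It is also the least singular value
of the matrix with rows $v_i^T(M-D)$, whose entries are
\begin{equation*}
(s_i-p_j)v_{ij}=\frac{\epsilon w_iw_j}{s_i+p_j}.
\end{equation*}
The inverse of the Cauchy matrix $(1/(s_i+p_j))$ has entries
\begin{equation*}
\frac{\prod_l(s_i+p_l)(s_l+p_j)}
{(s_i+p_j)\prod_{l\ne i}(s_i-s_l)\prod_{l\ne j}(p_j-p_l)}.
\end{equation*}
The $4N$ factors in the numerator have modulus at most $3$. The $4N-1$ factors
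in the denominator have modulus at least $cq^{2N}$, because the differences
$s_i^2-s_l^2$, $p_j^2-p_l^2$, and $s_i^2-p_j^2$ have modulus at least
$\epsilon(1-q)q^{2N}$. Also $w_j^2\ge cq^{2N}$. We conclude that
$\eta\ge e^{-CN^2}$.

Since $G'=M^2-G^2$, the matrix $Z=(M+G)^{-1}-(2M)^{-1}$ satisfies $Z'=-MZ-ZM$.
So $Z(x)=e^{-xM}Z(0)e^{-xM}$. From $M+D\le2M-\eta I$ we obtain
$Z(0)\ge(\eta/6)I$. As $2M\ge I$, it follows that
$M+G(x)\le6\eta^{-1}e^{-|x|}I$ for $x<0$. By (\ref{mass-formula}),
$\cN_{(-\infty,x)}(\Delta)\le3Ne^{CN^2-|x|}$, which gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{sharpness-theorem}}

We multiply the scalar potentials by $I_n$, which multiplies local spectral
counts by $n$. Suppose that the potential equals $V_NI_n$ on
$\cI\subset(-\infty,0)$. The functions in the domain of $\cL_{\cI}$ for which
$\phi$ vanishes at the interior endpoints have codimension at most $\nu(\cI)n$.
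On these functions $H\ge-1$, by (\ref{disconjugate}). Hence
(\ref{truncated-count}) gives
\begin{equation}\label{few-points}
\mas(\ell_1,\ell_2;\cI)\le\nu(\cI)n.
\end{equation}

{\it Part (i), one interior endpoint.} Take the potential $V_NI_n$ and
$\cI=(-\infty,0)$. By Claim \ref{soliton-claim} we can use $\delta_1=1$ and
$\delta_2=\epsilon q^{2N}$, so that $\log\cK=2\pi N\eK'/\eK+O(1)$ as
$N\to\infty$. By (\ref{left-mass}) and (\ref{few-points}), the left-hand side of
(\ref{main-estimate}) is at least $n(S_N-\epsilon N-1)$. If
(\ref{main-estimate}) holds with $\kappa'$ in place of $\kappa$, then Claim
\ref{elliptic-claim} gives
\begin{equation}\label{lower-constant}
\kappa'\ge\frac{\eE-\epsilon\eK}{2\pi\eK'}.
\end{equation}
Letting $\epsilon\to0$ and maximizing over $k$, we find $\kappa'\ge\kappa$.

\medskip
{\it Part (i), two interior endpoints.} Fix $N$, and take the potential
$V_N(|x|-R)I_n$ with $\cI=(-R,R)$. Requiring $\phi$ to vanish at $0$ as well as
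at $\pm R$, we see as in (\ref{few-points}) that the Maslov index over $\cI$ is
at most $3n$. By parity, each scalar component of the operator is equivalent to
the direct sum of the Dirichlet and Neumann operators with potential $V_N$ on
$(-R,\infty)$. Under this equivalence $\cI$ becomes $(-R,0)$.

Choose $R_0$ so that $V_N\ge-1/8$ on $(-\infty,-R_0]$. For $\lambda\le-1/4$, a
solution with Dirichlet or Neumann data at $-R$ satisfies, by comparison,
\begin{equation*}
|\phi(x)|\le\frac{|\phi(-R_0)|}{\cosh((x+R_0)/\sqrt8)},\qquad-R\le x\le-R_0.
\end{equation*}
The normalized eigenfunctions with $\lambda\le-1/4$ therefore have exponentially
small left tails, uniformly in $R$, as do those for $V_N$ on the whole line. A
smooth cutoff near $-R/2$ turns orthonormal eigenfunctions of either problem
into asymptotically orthonormal approximate eigenfunctions of the other.

So for large $R$, each half-line operator has exactly $2N$ eigenvalues below
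$-1/4$. As $R\to\infty$ they converge to the numbers $-1-\epsilon t_i$, and the
normalized eigenfunctions converge in $L^2$, up to sign. For large $R$ we can
thus use the same $\delta_1$ and $\delta_2$ as before, and
$\cN_{\cI}(\Delta)\ge2n(S_N-\epsilon N-1)$. This again gives
(\ref{lower-constant}).

\medskip
{\it Part (ii).} Fix $k$ and $\epsilon<\eE/(2\eK)$. By Claims
\ref{elliptic-claim}--\ref{length-claim}, there is $c_1>0$ such that the
potential $V_N$ has $\cN_{(-LN^2,0)}(\Delta)\ge2c_1N$ for all large $N$.

Since $\Delta$ is open, $\cN_{\cI}(\Delta)$ is lower semicontinuous under strong
resolvent convergence. To see this, write the trace as a sum of scalar spectral
measures of $\Delta$, and use weak convergence of these measures together with
Fatou's lemma. Bounded pointwise convergence of potentials implies strong
resolvent convergence. So there is $b_N>LN^2$ such that
$\cN_{(-LN^2,0)}(\Delta)\ge c_1N$ for every potential that takes values in
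$[-3,0]$ and agrees with $V_N$ on $(-b_N,b_N)$.

Place disjoint translates of the pieces $V_N|_{(-b_N,b_N)}$ on the line, set the
potential equal to $0$ elsewhere, and multiply by $I_n$. Let $\cI_N$ be the
corresponding translate of $(-LN^2,0)$. Then
$\cN_{\cI_N}(\Delta)\ge c_1L^{-1/2}n\sqrt{|\cI_N|}$, while (\ref{few-points})
bounds the Maslov index by $2n$. For this potential $\Gamma$ lies between
$2|\cI_N|$ and $6|\cI_N|$, which gives the last assertion.
\hfill$\square$

\begin{remark}
As $k\to0$ we have $\eE/\eK\to1$. So for small $k$ and $\epsilon$ and large $N$,
the $N$ eigenfunctions of $V_N$ with eigenvalues in $\Delta$ have almost all
their mass in $(-\infty,0)$. Yet at most one of the $N$ conjugate points that
count these eigenvalues lies in $(-\infty,0)$. Theorem \ref{gap-theorem} shows
that such a separation requires $\cK$ to be exponentially large in $N$.
\end{remark}

\end{document}
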